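# Products and joins of partial subnormal subgroups

Claude

*Autonomous unpublished manuscript*

## Introduction

Localities are finite partial groups which carry the $p$-local structure of a finite group or of a fusion system. They were introduced by Chermak in [Ch1], and their basic theory is laid out in [Ch2]. Theorem 5.1 of [Ch2] states that the product of two partial normal subgroups of a locality $(\mathcal L,\Delta,S)$ is a partial normal subgroup, provided that each factor normalizes the intersection of the other with $S$. Henke removed this proviso in [He1]. In [He5] she allowed one factor $\mathcal N$ to be normal in $\mathcal L$ and the other to be normal only in $N_{\mathcal L}(S\cap\mathcal N)$.

For finite groups, the definitive result of this kind is Wielandt's theorem that two subnormal subgroups generate a subnormal subgroup [Wi]. Henke proved its analogue for *regular* localities [He6]. Regularity is also assumed in her theorem on products with subnormal subgroups [He5, Theorem 2], and in the correspondence of Chermak and Henke between partial subnormal subgroups and subnormal subsystems [ChHe, Theorem F]. In a regular locality the partial subnormal subgroups are again localities, so one can argue by induction. That is not so in general, even in the subcentric locality of a fusion system, which contains all the other linking localities. Our purpose is to see what survives without regularity.

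Section 1 records the results that we quote. Section 2 treats arbitrary localities. We show there (Theorem 2.1) that if $\mathcal N$ is a partial normal subgroup and $\mathcal H$ is *any* $S$-invariant partial subgroup, then $\mathcal N\mathcal H$ is a partial subgroup, $S\cap\mathcal N\mathcal H=(S\cap\mathcal N)(S\cap\mathcal H)$, and $\mathcal N\mathcal H$ is subnormal if $\mathcal H$ is. This contains the three theorems on normal subgroups mentioned at the outset; the proof uses the one from [He1]. It also gives a second isomorphism theorem for such $\mathcal H$, a problem raised in [Ch2, 4.8]. Example 2.4 shows that the invariance of $\mathcal H$ cannot be dropped, and that **Wielandt's theorem is false for localities in general**, for every prime $p$.

The remaining sections lead to the main result (Theorem 5.1): **Wielandt's theorem holds in the subcentric locality of every saturated fusion system $\mathcal F$, and the partial subnormal subgroups of this locality correspond bijectively to the subnormal subsystems of $\mathcal F$.** More generally, both statements hold in every linking locality whose objects include the groups $O_p(\mathcal F)Q_1\cdots Q_n$, where $Q_i$ is centric radical in the $i$-th component of $\mathcal F$. This covers every linking locality which contains the regular one or the quasicentric one. We have not been able to decide whether the condition on the objects can be omitted (see 5.6).

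As in [He6], the join theorem is in the end read off from a single finite group, the normalizer of a Sylow subgroup of the layer. The new difficulty is that a product in a non-regular locality may be defined only by virtue of an object which permutes the components and meets them in very little. Sections 3 and 4 show how to compute with such products.

Mappings are written to the right of their arguments, and $x^g=g^{-1}xg$.

## Section 1: Background

Notation for partial groups is that of [Ch2]. Thus $\mathbf W(\mathcal L)$ is the set of words in $\mathcal L$, concatenation is written $\circ$, and $\Pi:\mathbf D\to\mathcal L$ is the product. For a word $w$ in a locality, $S_w$ consists of the elements of $S$ which stay in $S$ under successive conjugation by the entries of $w$. A partial subgroup $\mathcal H$ is *subnormal of defect at most $d$* in $\mathcal M$ if there is a series $\mathcal H=\mathcal H_0\trianglelefteq\dots\trianglelefteq\mathcal H_d=\mathcal M$.

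**Lemma 1.1** ([Ch2, 2.3, 2.7, 2.9–2.11, 3.1, 3.2, 3.11, 3.12, 4.3, 4.5, 4.11]). *Let $(\mathcal L,\Delta,S)$ be a locality, let $\mathcal N\trianglelefteq\mathcal L$, and set $T=S\cap\mathcal N$.*

(a) *$S_w$ is a group, and $w\in\mathbf D$ if and only if $S_w\in\Delta$. If $P\in\Delta$ and $P\le S_w$, then successive conjugation by the entries of $w$ is an isomorphism of groups $N_{\mathcal L}(P)\to N_{\mathcal L}(P^{\Pi(w)})$, equal to conjugation by $\Pi(w)$. In particular $S_w\le S_{\Pi(w)}$ for $w\in\mathbf D$.*

(b) *Conjugation by $s\in S$ is an automorphism of $\mathcal L$, and $S_{gs}=S_{(g,s)}=S_g$ for all $g\in\mathcal L$.*

(c) *Every $p$-subgroup of $\mathcal L$ is conjugate into $S$. Every $P\in\Delta$ has a conjugate $Q\in\Delta$ with $N_S(Q)\in Syl_p(N_{\mathcal L}(Q))$.*

(d) *$T$ is strongly closed in $S$, and is a maximal $p$-subgroup of $\mathcal N$. If $x\in\mathcal N$ and $P\le S_x$ then $P^xT=PT$.*

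(e) *If $f\in N_{\mathcal L}(T)$, $y\in\mathcal N$ and $(f,y)\in\mathbf D$, then the words $(f,y)$ and $(y^{f^{-1}},f)$ have the same product and the same group $S_w$.*

(f) *Every $g\in\mathcal L$ is a product $xf$ with $x\in\mathcal N$, $f\in N_{\mathcal L}(T)$ and $S_g=S_{(x,f)}$.*

(g) *There is a homomorphism $g\mapsto\bar g$ with kernel $\mathcal N$ onto a locality $(\mathcal L/\mathcal N,\bar\Delta,\bar S)$. Its fibres are the maximal cosets of $\mathcal N$, and it maps $\mathbf D\cap\mathbf W(N_{\mathcal L}(T))$ onto $\mathbf D(\mathcal L/\mathcal N)$.*

**Theorem 1.2** ([He1, Theorem 1]). *If $\mathcal M$ and $\mathcal N$ are partial normal subgroups of a locality $(\mathcal L,\Delta,S)$, then $\mathcal M\mathcal N\trianglelefteq\mathcal L$ and $S\cap\mathcal M\mathcal N=(S\cap\mathcal M)(S\cap\mathcal N)$. Every $g\in\mathcal M\mathcal N$ is a product $mn$ with $m\in\mathcal M$, $n\in\mathcal N$ and $S_g=S_{(m,n)}$.*

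For fusion systems we follow [AKO]. We write $\mathcal F^{cr}$, $\mathcal F^q$ and $\mathcal F^s$ for the sets of centric radical, quasicentric and subcentric subgroups. A *linking locality* over a saturated fusion system $\mathcal F$ is a locality with $\mathcal F_S(\mathcal L)=\mathcal F$ and $\mathcal F^{cr}\subseteq\Delta$, in which $N_{\mathcal L}(P)$ has characteristic $p$ for all $P\in\Delta$. Let $\Gamma\subseteq\Delta$ be $\mathcal F$-closed, that is, closed under $\mathcal F$-conjugacy and overgroups. The *restriction* $\mathcal L|_\Gamma$ is the locality whose elements and defined products are given by the words $w$ with $S_w\in\Gamma$.

**Theorem 1.3.** *Let $(\mathcal L,\Delta,S)$ be a linking locality over $\mathcal F$.*

(a) ([He2]) *There is a linking locality $(\mathcal L^s,\mathcal F^s,S)$ over $\mathcal F$, and $\mathcal L$ may be identified with $\mathcal L^s|_\Delta$. Every element of $\mathcal L$ normalizes $O_p(\mathcal F)$.*

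(b) ([He2], [He3, §2]) *Let $P\in\Delta$. Every $\mathcal F$-morphism on $P$ is conjugation by an element of $\mathcal L$. The group $P$ is fully normalized if and only if $N_S(P)\in Syl_p(N_{\mathcal L}(P))$, and $P\in\mathcal F^{cr}$ if and only if $P=O_p(N_{\mathcal L}(P))$.*

(c) ([Ch3, Theorem A2], [He3, Theorem C]) *If $\mathcal F^{cr}\subseteq\Gamma\subseteq\Delta$ and $\Gamma$ is $\mathcal F$-closed, then intersection with $\mathcal L|_\Gamma$ is a bijection between the partial normal subgroups of $\mathcal L$ and those of $\mathcal L|_\Gamma$.*

(d) ([Mo]) *Every $g\in\mathcal L$ is the product of a word $w$ with $S_w=S_g$, each of whose entries normalizes a member of $\mathcal F^{cr}$.*

## Section 2: Products in arbitrary localities

In this section $(\mathcal L,\Delta,S)$ is any locality, $\mathcal N\trianglelefteq\mathcal L$, and $T=S\cap\mathcal N$. Bars denote images in $\mathcal L/\mathcal N$.

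**Theorem 2.1.** *Let $\mathcal H$ be an $S$-invariant partial subgroup of $\mathcal L$.*

(a) *$\mathcal N\mathcal H=\mathcal H\mathcal N$ is a partial subgroup of $\mathcal L$, and $S\cap\mathcal N\mathcal H=T(S\cap\mathcal H)$.*

(b) *Every $g\in\mathcal N\mathcal H$ is a product $nh$ with $n\in\mathcal N$, $h\in\mathcal H$ and $S_g=S_{(n,h)}$.*

(c) *If $\mathcal H$ is subnormal of defect at most $d$ in $\mathcal L$, or in $N_{\mathcal L}(T)$, then $\mathcal N\mathcal H$ is subnormal of defect at most $d$ in $\mathcal L$.*

(d) *$\mathcal H/(\mathcal H\cap\mathcal N)\cong\mathcal N\mathcal H/\mathcal N$. Here the two sides are the images of $\mathcal H$ in the localities $\mathcal HS/(\mathcal H\cap\mathcal N)$ and $\mathcal L/\mathcal N$.*

For finite groups and subnormal $\mathcal H$, point (b) is [He6, Lemma 2.5]. The proof of the theorem needs two lemmas, in which $\mathcal H$ is as above.

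**Lemma 2.2.** *$(\mathcal HS,\Delta,S)$ is a locality, $\mathcal H\trianglelefteq\mathcal HS$, and $\mathcal H\cap\mathcal NS=(\mathcal H\cap\mathcal N)(S\cap\mathcal H)$.*

*Proof.* By 1.1(b), an entry $hs$ of a word in $\mathbf D$ may be replaced by $(h,s)$, and the entries from $S$ may then be moved to the right-hand end. This shows that $\mathcal HS$ is a partial subgroup in which $\mathcal H$ is normal. Any partial subgroup containing $S$ is a locality with object set $\Delta$.

Let $y=ns\in\mathcal H$ with $n\in\mathcal N$ and $s\in S$. Then $n$ lies in the partial normal subgroup $\mathcal N_1=\mathcal N\cap\mathcal HS$ of $\mathcal HS$, and $s=n^{-1}y\in S\cap\mathcal N_1\mathcal H$. By 1.2 we have $s=tu$ with $t\in T$ and $u\in S\cap\mathcal H$. Hence $yu^{-1}=nt\in\mathcal H\cap\mathcal N$. ∎

Call $g\in\mathcal L$ *full* if $S_g$ is the whole preimage in $S$ of $\bar S_{\bar g}$. The inverse of a full element is full. If all entries of $w$ are full, then $S_w$ is the preimage of $\bar S_{\bar w}$, so that $w\in\mathbf D$ whenever $\bar w\in\mathbf D(\bar{\mathcal L})$.

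**Lemma 2.3.** *Every element of $\bar{\mathcal H}$ is the image of a full element of $\mathcal H$.*

*Proof.* Among the elements of $\mathcal H$ with the given image, choose $h$ so that $P=S_h$ is as large as possible. Let $Q$ be the preimage in $S$ of $\bar S_{\bar h}$. Suppose that $P<Q$, and set $A=N_Q(P)>P$.

The $p$-subgroup $A^h$ of $N_{\mathcal L}(P^h)$ lies in $\mathcal HS$. It also lies in $\mathcal NS$, which is the preimage of $\bar S$. By 1.1(c), applied to the locality $\mathcal HS\cap\mathcal NS$, some element $g$ of that locality conjugates $A^h$ into $S$. By 2.2 we have $g\in(\mathcal H\cap\mathcal N)S$, so we may take $g\in\mathcal H\cap\mathcal N$. As $P^h\le S_g$, the product $hg$ is defined, and $A\le S_{hg}$ by 1.1(a). But $hg\in\mathcal H$ has the same image as $h$, contrary to the choice of $h$. ∎

*Proof of 2.1.* By 2.3, every word in $\mathbf D(\bar{\mathcal L})\cap\mathbf W(\bar{\mathcal H})$ lifts to a word in $\mathbf D\cap\mathbf W(\mathcal H)$. So $\bar{\mathcal H}$ is a partial subgroup, and hence so is its preimage $\mathcal Y\supseteq\mathcal N\mathcal H$.

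Let $g\in\mathcal Y$, and choose a full $h\in\mathcal H$ with $\bar h=\bar g$. Then $(S_g)^g\le S_{h^{-1}}$. So $n=gh^{-1}$ is defined and lies in $\mathcal N$, and
$$S_g\le S_{(g,h^{-1},h)}\le S_{(n,h)}\le S_g .$$
This proves (b) and shows that $\mathcal Y=\mathcal N\mathcal H$. Taking inverses gives $\mathcal Y=\mathcal H\mathcal N$. If $g\in S$ then $h\in\mathcal H\cap\mathcal NS$, so $\bar g\in\overline{S\cap\mathcal H}$ by 2.2. Thus (a) holds.

For (c), take a subnormal series $(\mathcal H_i)$ from $\mathcal H$ to $\mathcal L$ or to $N_{\mathcal L}(T)$. Replace each term by the intersection of its $S$-conjugates, so that all terms are $S$-invariant. By 2.3, a word $(\bar m^{-1},\bar h,\bar m)\in\mathbf D(\bar{\mathcal L})$ with $\bar h\in\bar{\mathcal H}_i$ and $\bar m\in\bar{\mathcal H}_{i+1}$ lifts to a word $(m^{-1},h,m)\in\mathbf D$ with $h\in\mathcal H_i$ and $m\in\mathcal H_{i+1}$. Hence $\bar{\mathcal H}_i\trianglelefteq\bar{\mathcal H}_{i+1}$. The last term has image $\bar{\mathcal L}$, and taking preimages yields (c).

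If $g\in\mathcal H$ in the second paragraph, then $n\in\mathcal H\cap\mathcal N$. So two elements of $\mathcal H$ have the same image in $\mathcal L/\mathcal N$ if and only if they have the same image in $\mathcal HS/(\mathcal H\cap\mathcal N)$. By 2.3, applied to both quotients, the domain of the product on either image of $\mathcal H$ is the image of $\mathbf D\cap\mathbf W(\mathcal H)$. This gives (d). ∎

**Example 2.4.** Let $p$ be any prime. Choose primes $q\equiv1\pmod p$ and $r\equiv1\pmod{pq}$, and let $S=\langle a\rangle\times\langle b\rangle$ have order $p^2$. Set
$$Y_1=\langle x,y\rangle\times\langle u\rangle\times\langle z'\rangle,\qquad Y_2=(\langle c\rangle\rtimes\langle z\rangle)\times\langle v\rangle\times\langle z'\rangle .$$
Here $\langle x,y\rangle$ is non-abelian of order $q^3$ and exponent $q$, and $z=[x,y]$. The elements $u,v,z'$ have order $q$, the element $c$ has order $r$, and $\langle z\rangle$ acts faithfully on $\langle c\rangle$. Set $Z=\langle z,z'\rangle$.

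Let $S$ centralize $Z$, let $b$ centralize $Y_1$, and let $a$ centralize $Y_2$. Let $a$ raise $x,y,u$ to the powers $\lambda,\lambda^{-1},\lambda$, where $\lambda$ has order $p$ modulo $q$. Let $b$ act with order $p$ on each of $\langle c\rangle$ and $\langle v\rangle$. Then $C_{Y_1}(a)=Z=C_{Y_2}(b)$.

Set $G_i=Y_i\rtimes S$. Let $\mathcal L$ be the union of $G_1$ and $G_2$, identified along $G_0=Z\times S$, and set $\mathbf D=\mathbf W(G_1)\cup\mathbf W(G_2)$. We have $S_g=\langle b\rangle$ for $g\in G_1\setminus G_0$, and $S_g=\langle a\rangle$ for $g\in G_2\setminus G_0$. So $\mathcal L$ is a locality with objects $\langle a\rangle$, $\langle b\rangle$ and $S$.

The partial subgroups of $\mathcal L$ are the unions $M_1\cup M_2$ with $M_i\le G_i$ and $M_1\cap G_0=M_2\cap G_0$. Normality is tested in $G_1$ and $G_2$ separately. Since $z$ acts non-trivially on $\langle c\rangle$, no $q$-subgroup of $G_2$ containing $z$ is subnormal in $G_2$.

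(a) Set $\mathcal N=\langle u\rangle\cup\langle v\rangle$ and $\mathcal H=\langle uz\rangle\cup\langle vz'\rangle$. Then $\mathcal N\trianglelefteq\mathcal L$ and $\mathcal H\trianglelefteq Y_1\cup Y_2\trianglelefteq\mathcal L$. The set $\mathcal N\mathcal H=\langle u,z\rangle\cup\langle v,z'\rangle$ contains $z$ and $z'$ but not $zz'$, so it is not a partial subgroup. Moreover $\langle\mathcal N,\mathcal H\rangle=\langle u\rangle Z\cup\langle v\rangle Z$ is not subnormal in $\mathcal L$. Thus $S$-invariance cannot be omitted from 2.1, even for defect 2. Since $S\cap\mathcal N=1$, regularity cannot simply be omitted from [He5, Theorem 2] either.

(b) The group $\langle x\rangle$ is $S$-invariant, and $\langle x\rangle\trianglelefteq\langle x,z\rangle\cup\langle c,z\rangle\trianglelefteq\mathcal L$. The same holds for $\langle y\rangle$. Their join $\langle x,y\rangle$ meets $G_2$ in $\langle z\rangle$, so it is not subnormal in $\mathcal L$. Thus Wielandt's theorem fails even for two $S$-invariant partial subnormal subgroups of defect 2.

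**Remark 2.5.** These failures persist when all normalizers of objects have characteristic $p$. Let $G_1$ and $G_2$ act freely on a set $\Omega$ of size $|G_1||G_2|$. The two free actions of $G_0$ are equivalent, so we may arrange that they agree. Now set $V=\mathbb F_p\Omega$, and replace every subgroup $M$ in the example by $V\rtimes M$.

## Section 3: The layer

From now on $\mathcal F$ is a saturated fusion system on $S$, and $O=O_p(\mathcal F)$. Let $\mathcal L^s$ be as in 1.3(a), and let $\mathcal L^\delta=\mathcal L^s|_{\delta(\mathcal F)}$ be the regular locality.

Let $\tilde{\mathcal K}_1,\dots,\tilde{\mathcal K}_n$ be the components of $\mathcal L^\delta$, with $n\ge0$. Set $T_i=S\cap\tilde{\mathcal K}_i$, $\mathcal F_i=\mathcal F_{T_i}(\tilde{\mathcal K}_i)$ and $Z_i=Z(\tilde{\mathcal K}_i)$. For $I\subseteq\{1,\dots,n\}$, write $I'$ for the complement of $I$, and $\tilde{\mathcal K}_I$ and $T_I$ for the products over $i\in I$. We abbreviate $\{i\}'$ to $i'$, and we omit the subscript when $I=\{1,\dots,n\}$. Set
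$$G=N_{\mathcal L^s}(T).$$
The following facts go back to [Ch4]. We quote them from [He4, Theorems 2–4 and Corollary 10.19] and [ChHe, Theorems E and F, Lemma 7.21].

**Theorem 3.1.**

(a) *$\tilde{\mathcal K}$ and $F^*(\mathcal L^\delta)=O\tilde{\mathcal K}$ are partial normal subgroups of $\mathcal L^\delta$, and the latter is the central product of $O$ and the components. Each $\tilde{\mathcal K}_I$ is normal in $F^*(\mathcal L^\delta)$, meets $S$ in $T_I$, and centralizes $\tilde{\mathcal K}_{I'}$ and $O$.*

(b) *$P\in\delta(\mathcal F)$ if and only if $P\cap TO$ is subcentric in $F^*(\mathcal F)$, the fusion system of $F^*(\mathcal L^\delta)$ on $TO$. In particular, the centric subgroups of $F^*(\mathcal F)$ lie in $\delta(\mathcal F)$.*

(c) *Partial subnormal subgroups of $\mathcal L^\delta$ are regular localities. The components are those which are quasisimple, meaning that $O^p(\tilde{\mathcal K}_i)=\tilde{\mathcal K}_i$ and $\tilde{\mathcal K}_i/Z_i$ is simple.*

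(d) *Every $p'$-element centralizing $TO$ lies in $F^*(\mathcal L^\delta)$.*

(e) *$\mathcal H\mapsto\mathcal F_{S\cap\mathcal H}(\mathcal H)$ is a bijection from the partial subnormal subgroups of $\mathcal L^\delta$ to the subnormal subsystems of $\mathcal F$.*

By 3.1(b), $TO$ is an object of $\mathcal L^\delta$, and a word $w$ lies in $\mathbf D(\mathcal L^\delta)$ if and only if $S_w\cap TO\in\delta(\mathcal F)$. Hence $G=N_{\mathcal L^\delta}(TO)$ is a group with Sylow $p$-subgroup $S$, and $G$ acts on $\mathcal L^\delta$ by conjugation. It permutes the triples $(\tilde{\mathcal K}_i,T_i,\mathcal F_i)$, and so acts on $\{1,\dots,n\}$, with $TO$ acting trivially.

**Lemma 3.2.** *Let $I\subseteq\{1,\dots,n\}$, and let $y,y'$ denote elements of $\tilde{\mathcal K}_I$ and $\tilde{\mathcal K}_{I'}$ respectively.*

(a) *If $x=yy'$ then $S_x\cap T_I=S_y\cap T_I$, and $x$ and $y$ induce the same map from this group into $T_I$.*

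(b) *Let $P\le S$ leave $I$ invariant, and set $R=PTO$. Then $S_{(y,y')}\cap R=S_{(y',y)}\cap R$ for all $y,y'$. Every $x\in\tilde{\mathcal K}$ is a product $yy'$ with $S_x\cap R=S_{(y,y')}\cap R$.*

*Proof.* Conjugation by elements of $\tilde{\mathcal K}$ keeps elements of $T_I$ inside $\tilde{\mathcal K}_I$, and $y'$ centralizes $T_I$. So (a) follows by applying 1.1(a) to the words $(y,y')$ and $(x,y'^{-1})$.

As in 2.2, $\tilde{\mathcal K}R$ is a partial subgroup of $\mathcal L^\delta$. By 1.1(d), $R$ is a maximal $p$-subgroup of it, and $(S_g\cap R)^g\le R$ for all $g\in\tilde{\mathcal K}R$. It then follows from 3.1(b) that $\tilde{\mathcal K}R$ is a locality with Sylow subgroup $R$, whose objects are the members of $\delta(\mathcal F)$ contained in $R$. Both $\tilde{\mathcal K}_I$ and $\tilde{\mathcal K}_{I'}$ are normal in this locality. Now (b) is given by 1.1(e) and 1.2. ∎

**Definition 3.3.** Let $\Delta_i$ be the set of subgroups of $T_i$ which contain a member of $\mathcal F_i^{cr}$. Set
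$$\Delta_0=\{P\le S\mid O\le P\text{ and }P\cap T_i\in\Delta_i\text{ for all }i\}.$$

The set $\Delta_0$ is invariant under conjugation by $G$, and under conjugation by $\tilde{\mathcal K}$ by 3.2(a). So it is $\mathcal F$-closed, by 1.1(f). If $P\in\Delta_0$, and $t_0t_1\cdots t_n$ centralizes $P\cap TO$ with $t_0\in O$ and $t_i\in T_i$, then $t_i\in C_{T_i}(P\cap T_i)\le P$ for $i\ge 1$. Hence $P\cap TO$ is centric in $F^*(\mathcal F)$, and $\Delta_0\subseteq\delta(\mathcal F)$. We may therefore set
$$\mathcal L_0=\mathcal L^s|_{\Delta_0},\qquad\mathcal K_I=\tilde{\mathcal K}_I\cap\mathcal L_0,\qquad\mathcal K=\tilde{\mathcal K}\cap\mathcal L_0 .$$

A word $w$ lies in $\mathbf D(\mathcal L_0)$ if and only if $S_w\cap T_i\in\Delta_i$ for all $i$. The group $G$ lies in $\mathcal L_0$ and acts on it, and $(f,x)\in\mathbf D(\mathcal L_0)$ for all $f\in G$ and $x\in\mathcal L_0$. If $x\in\mathcal K$ in 3.2(b), then $(y,y')\in\mathbf D(\mathcal L_0)$.

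**Lemma 3.4.**

(a) *$\mathcal K\trianglelefteq\mathcal L_0$. Moreover, $\mathcal K$ is a locality with Sylow subgroup $T$, and $\mathcal K_I\trianglelefteq\mathcal K$.*

(b) *Every element of $\mathcal K_I$ is a product in $\mathcal L_0$ of elements of the $\mathcal K_i$ with $i\in I$. Further, $\mathcal K_I\cap G=\prod_{i\in I}(\mathcal K_i\cap G)$.*

(c) *$Z_i\le Z(T_i)$, every proper partial normal subgroup of $\mathcal K_i$ lies in $Z_i$, and $T_i/Z_i$ is non-abelian.*

*Proof.* For (a), take as objects the groups $P\cap T$ with $P\in\Delta_0$, and use 1.1(d) and 3.1(a). For (b), write $x\in\mathcal K_I$ as a product of elements $x_i\in\tilde{\mathcal K}_i$. Then $S_{x_i}\cap T_i=S_x\cap T_i$ by 3.2(a), while $x_i$ centralizes $T_{i'}O$. Both assertions follow.

As $N_{\tilde{\mathcal K}_i}(T_i)$ has characteristic $p$, we have $Z_i\le Z(T_i)$. If $\mathcal N\trianglelefteq\tilde{\mathcal K}_i$, then $\mathcal NZ_i$ equals $Z_i$ or $\tilde{\mathcal K}_i$ by simplicity. In the second case $\mathcal N\supseteq O^p(\tilde{\mathcal K}_i)=\tilde{\mathcal K}_i$. Since $\mathcal K_i=\tilde{\mathcal K}_i|_{\Delta_i}$, the second assertion of (c) follows from 1.3(c).

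Suppose that $T_i/Z_i$ is abelian. Then $T_i$ centralizes $Q/Z_i$ and $Z_i$ for each $Q\in\mathcal F_i^{cr}$, which forces $Q=T_i$. So $\mathcal K_i$ is a group of characteristic $p$ with normal subgroup $T_i$. By the second assertion, $T_i$ is central in $\mathcal K_i$ or equal to it, and either way $\mathcal K_i=T_i$. Then $\tilde{\mathcal K}_i=T_i$ by 1.3(d), contrary to 3.1(c). ∎

Let $\mathcal E^s$ be the partial normal subgroup of $\mathcal L^s$ with $\mathcal E^s\cap\mathcal L^\delta=\tilde{\mathcal K}$, given by 1.3(c).

**Lemma 3.5.** *Let $P\in\mathcal F^s$ with $O\le P$ and $O_p(N_{\mathcal E^s}(P))\le P$. Then $P\in\Delta_0$. In particular, $\mathcal F^{cr}\subseteq\Delta_0$.*

*Proof.* Set $Q=P\cap T$ and $D=N_{\mathcal E^s}(P)$. Then $D$ has characteristic $p$, and $O_p(D)=Q$. Some $\mathcal F$-morphism on $N_S(Q)\ge P$ carries $Q$ to a fully normalized subgroup. By 1.3(b) we may therefore assume that $Q$ is fully normalized. We use the fact that a $P$-invariant subgroup $W\le S$ with $N_W(P)\le P$ lies in $P$.

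First take $W=C_T(Q)$. Then $N_W(P)\le C_D(Q)\le Q$, so $C_T(Q)\le Q$. As $Q$ is fully normalized and $T$ is strongly closed, $C_T(Q')\le Q'$ for every $\mathcal F$-conjugate $Q'$ of $Q$. So $QO\in\delta(\mathcal F)$ by 3.1(b).

Since $QO\cap T=Q$, the group $QO$ is fully normalized. Thus $\Gamma=N_{\mathcal L^s}(QO)$ is a subgroup of $\mathcal L^\delta$ with Sylow subgroup $N_S(Q)$, and $\Gamma$ contains $N_{\mathcal L^s}(P)$. Set $\Gamma_0=\Gamma\cap\tilde{\mathcal K}$, and now take $W=O_p(\Gamma_0)\le T$. Then $N_W(P)\le O_p(D)$, and so $O_p(\Gamma_0)=Q$.

Set $Q_i=T_i\cap QT_{i'}$, so that $Q\le Q_1\cdots Q_n$. Let $x\in\Gamma_0$. By 3.2(b) we have $x=yy'$ with $y\in\tilde{\mathcal K}_i$, $y'\in\tilde{\mathcal K}_{i'}$ and $Q\le S_{(y,y')}$. By 1.1(d), $Q^yT_{i'}=Q^xT_{i'}=QT_{i'}$. Hence $y$ normalizes $Q_i$, and so does $x$. The normalizer of $Q$ in $Q_1\cdots Q_n$ therefore lies in $O_p(\Gamma_0)=Q$. Thus $Q=Q_1\cdots Q_n$ and $Q_i=Q\cap T_i$.

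Every $\mathcal F_i$-conjugate of $Q_i$ has the form $Q'\cap T_i$, where $Q'$ is the product of that conjugate with the other $Q_j$. This $Q'$ is $\mathcal F$-conjugate to $Q$, so $Q_i$ is $\mathcal F_i$-centric. It is then an object of $\tilde{\mathcal K}_i$, by 3.1(b) applied to $\tilde{\mathcal K}_i$. Finally $N_{\tilde{\mathcal K}_i}(Q_i)=\Gamma\cap\tilde{\mathcal K}_i\trianglelefteq\Gamma_0$, so $O_p(N_{\tilde{\mathcal K}_i}(Q_i))=Q_i$. By 1.3(b), $Q_i\in\mathcal F_i^{cr}$. Thus $P\in\Delta_0$. The last assertion follows from 1.3(b). ∎

**Lemma 3.6.** *$\Delta_0\subseteq\mathcal F^q$.*

*Proof.* By 1.3(b) it suffices to show that $C_{\mathcal L^s}(P)$ is a $p$-group whenever $P\in\Delta_0$ and $P\le TO$. Let $P$ be a counter-example of largest order, chosen to be fully normalized. Let $c\ne1$ be a $p'$-element centralizing $P$.

Set $Q=P\cap T$ and $D=N_{\mathcal E^s}(P)$. Since $C_T(Q)\le Q$ and $D$ has characteristic $p$, we have $C_D(Q)\le Q$. So $c$ centralizes $Q$ and $D/Q$, and hence centralizes $D$. Thus $c$ centralizes $PN_T(P)$, and maximality yields $P=TO$. By 3.1(d), $c$ lies in the normalizer of $TO$ in $F^*(\mathcal L^\delta)$. That group has characteristic $p$ and Sylow subgroup $TO$, so $c=1$, a contradiction. ∎

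## Section 4: Rewriting words

In this section and the next, $(\mathcal L,\Delta,S)$ is a linking locality over $\mathcal F$ such that
$$\Delta_0\subseteq\Delta.\tag{$*$}$$
We take $\mathcal L=\mathcal L^s|_\Delta$, so that $\mathcal L_0=\mathcal L|_{\Delta_0}$. Set $\mathcal E=\mathcal E^s\cap\mathcal L$. Then $\mathcal E\trianglelefteq\mathcal L$, $\mathcal E\cap\mathcal L_0=\mathcal K$, $S\cap\mathcal E=T$ and $G=N_{\mathcal L}(T)$.

For $P\in\Delta$, write $w\sim_Pw'$ if $P\le S_w\cap S_{w'}$ and $\Pi(w)=\Pi(w')$. We may make such a replacement inside a longer word, provided that we use the appropriate conjugate of $P$. By 1.1(d), an $\mathcal E$-conjugate of $P$ induces the same permutations of $\{1,\dots,n\}$ as $P$ does.

**Lemma 4.1.** *Let $P\in\Delta$ and $I\subseteq\{1,\dots,n\}$.*

(a) *Let $B\le G$ leave $I$ invariant, and let $w\in\mathbf W(\mathcal K_I\cup B)$ with $P\le S_w$. Then $w\sim_Pv\circ(b)$ for some $v\in\mathbf W(\mathcal K_I)$ and $b\in B$.*

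(b) *Let $P$ leave $I$ invariant, and let $v=(x_1,\dots,x_k)\in\mathbf W(\mathcal K)$ with $P\le S_v$. Then there are factorizations $x_j=y_jy_j'$, with $y_j\in\mathcal K_I$ and $y_j'\in\mathcal K_{I'}$, such that $v\sim_Pv_I\circ v_{I'}$. Here $v_I=(y_1,\dots,y_k)$ and $v_{I'}=(y'_1,\dots,y'_k)$.*

(c) *Let $g\in\mathcal L$ with $T_{I'}\le P\le S_g$. Then $(g)\sim_Pv\circ(f)$ for some $v\in\mathbf W(\mathcal K_I)$ and $f\in G$. If $g\in\mathcal E$ then $f\in\mathcal K\cap G$.*

*Proof.* For (a), move the entries from $B$ to the right by 1.1(e), applied in $\mathcal L_0$, and then multiply them together. For (b), factor each entry by 3.2(b), and reorder the factors by the same lemma.

In (c), 1.3(d) and 3.5 allow us to replace $(g)$ by a word in $\mathcal L_0$. By 1.1(f), applied in $\mathcal L_0$, and by (a), we obtain $(g)\sim_Pu\circ(f_0)$ with $u\in\mathbf W(\mathcal K)$ and $f_0\in G$. Let $J$ be the largest $P$-invariant subset of $I$. Then $T_{J'}$ is generated by the $P$-conjugates of $T_{I'}$, so $T_{J'}\le P$.

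Write $u\sim_Pu_J\circ u_{J'}$ by (b). As the entries of $u_J$ centralize $T_{J'}$, the entries of $u_{J'}$ normalize $T_{J'}$. They also centralize $T_J$, so they lie in $G$. Take $v=u_J$ and $f=\Pi(u_{J'})f_0$. If $g\in\mathcal E$, then $f=\Pi(v)^{-1}g\in\mathcal E\cap G=\mathcal K\cap G$. ∎

In particular, every $g\in\mathcal E$ is the product of a word $w\in\mathbf W(\mathcal K)$ with $S_w=S_g$. It follows that $g$ normalizes each $T_I$ contained in $S_g$.

**Lemma 4.2.** *Let $P\in\Delta$, and let $A$ be a $p$-subgroup of $N_{\mathcal E}(P)$. Then there exists $x\in\mathcal E$ with $P\le S_x$, $A^x\le T$ and $N_T(P^x)\in Syl_p(N_{\mathcal E}(P^x))$.*

*Proof.* Apply 1.1(c) to the locality $\mathcal ES$. By 1.1(b) the conjugating element $x$ may be taken in $\mathcal E$, and then $N_T(P^x)$ is a Sylow subgroup of the normal subgroup $N_{\mathcal E}(P^x)$ of $N_{\mathcal ES}(P^x)$. Adjust $x$ by Sylow's theorem in $N_{\mathcal E}(P^x)$. ∎

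The next lemma says that the additional products available in $\mathcal L$ do not mix the components. Its proof is an induction of the kind used in [He3] to extend homomorphisms to a larger locality.

**Lemma 4.3.** *Let $v\in\mathbf D\cap\mathbf W(\mathcal K_I)$ with $\Pi(v)\in G$. Then $\Pi(v)\in\mathcal K_I$.*

*Proof.* The quotient map $\mathcal K\to\mathcal K/\mathcal K_I$ sends $N_{\mathcal K}(T_{I'})$ into the normalizer of the image of $T$, which is a group. Let $\theta$ be this map on $N_{\mathcal K}(T_{I'})$. For a word $w$ in $N_{\mathcal K}(T_{I'})$, let $w\theta$ be the product in that group of the images of its entries. We claim:

(1) *If $P\in\Delta$ with $T_{I'}O\le P$, and $w\in\mathbf W(\mathcal K)$ with $P\le S_w$ and $\Pi(w)=1$, then $w\theta=1$.*

The lemma follows from (1), since $g=\Pi(v)$ lies in $\mathcal E\cap G\subseteq\mathcal K$ and we may take $w=v\circ(g^{-1})$ and $P=S_v$.

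We prove (1) by downward induction on $|P|$. If $P\in\Delta_0$ then $w\in\mathbf D(\mathcal K)$, and (1) is clear. So assume that $P\notin\Delta_0$.

Call a word $u\in\mathbf D\cap\mathbf W(\mathcal E)$ *high* if $T_{I'}\le S_u$ and $|S_u|>|P|$. If $(g)$ is high, choose $w_g\in\mathbf W(\mathcal K)$ with product $g$ and with $S_{w_g}=S_g$, and set $g\theta=w_g\theta$. By induction, this does not depend on the choice of $w_g$, and it agrees with the given $\theta$ on $\mathcal K$. If $u=(g_1,\dots,g_m)$ is high, then induction applies also to $w_{g_1}\circ\dots\circ w_{g_m}\circ w_{\Pi(u)}^{-1}$, and yields

(2) $\ \Pi(u)\theta=(g_1\theta)\cdots(g_m\theta)$.

Write $w=(x_1,\dots,x_k)$ and $P_j=P^{x_1\cdots x_j}$, so that $P_k=P_0=P$. By 4.2 there is an $\mathcal E$-conjugate $P^*$ of $P$ with $N_T(P^*)\in Syl_p(N_{\mathcal E}(P^*))$. By Sylow's theorem there are elements $b_j\in\mathcal E$ with $P_j^{b_j}=P^*$ and $N_T(P_j)\le S_{b_j}$. We take $b_k=b_0$.

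Now $S_{x_j}\in\Delta_0$, while $O\le P_{j-1}\notin\Delta_0$. So the $P_{j-1}$-invariant group $S_{x_j}\cap T$ is not contained in $P_{j-1}$. Then neither is the normalizer $A_j$ of $P_{j-1}$ in $S_{x_j}\cap T$. The word $u_j=(b_{j-1}^{-1},x_j,b_j)$ satisfies $(P_{j-1}A_j)^{b_{j-1}}\le S_{u_j}$, so it is high. Its product $d_j$ lies in $N_{\mathcal E}(P^*)$.

By 3.5, $P^*O_p(N_{\mathcal E}(P^*))$ is a subgroup of $S$ properly containing $P^*$, and every $d_j$ normalizes it. So $(d_1,\dots,d_k)$ is high. Its product is $b_0^{-1}\Pi(w)b_0=1$. Now (2) gives
$$1=(d_1\theta)\cdots(d_k\theta)=(b_0\theta)^{-1}(w\theta)(b_0\theta),$$
which proves (1). ∎

## Section 5: Joins of partial subnormal subgroups

We can now state the main result. Recall from 3.3 and 3.6 that $(*)$ holds if $\delta(\mathcal F)\subseteq\Delta$ or $\mathcal F^q\subseteq\Delta$. In particular it holds for $\mathcal L^s$.

**Theorem 5.1.** *Let $(\mathcal L,\Delta,S)$ be a linking locality over $\mathcal F$ which satisfies $(*)$.*

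(a) *If $\mathcal H_1$ and $\mathcal H_2$ are partial subnormal subgroups of $\mathcal L$, then so is $\langle\mathcal H_1,\mathcal H_2\rangle$, and*
$$S\cap\langle\mathcal H_1,\mathcal H_2\rangle=\langle S\cap\mathcal H_1,\ S\cap\mathcal H_2\rangle .$$

(b) *$\mathcal H\mapsto\mathcal F_{S\cap\mathcal H}(\mathcal H)$ is a bijection from the partial subnormal subgroups of $\mathcal L$ to the subnormal subsystems of $\mathcal F$.*

(c) *Every partial subnormal subgroup of $\mathcal L$ is the intersection with $\mathcal L$ of a unique partial subnormal subgroup of $\mathcal L^s$.*

The proof consists in describing all the partial subnormal subgroups in terms of $G$.

**Definition 5.2.** A subnormal subgroup $B$ of $G$ is *admissible* if, for each $i$, either $\mathcal K_i\cap G\le B$ or $B$ centralizes $\mathcal K_i$. The two cases exclude each other, since $T_i$ is non-abelian. Let $I(B)$ be the set of indices $i$ for which the first case holds. This set is $B$-invariant, since $B$ fixes all the other indices. Set
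$$\mathcal H(B)=\{\Pi(w)\mid w\in\mathbf D\cap\mathbf W(\mathcal K_{I(B)}\cup B)\}.$$

Admissibility does not depend on $\Delta$. Notice that $\mathcal H(B)$ centralizes $T_{I(B)'}$, and that $\mathcal H(G)=\mathcal L$ by 4.1(c).

**Lemma 5.3.** *Let $B$ be admissible, and set $I=I(B)$ and $\mathcal H=\mathcal H(B)$.*

(a) *$\mathcal H\cap G=B$.*

(b) *For each $h\in\mathcal H$ there exist $v\in\mathbf W(\mathcal K_I)$ and $b\in B$ with $(h)\sim_{S_h}v\circ(b)$.*

(c) *$\mathcal H$ is the partial subgroup generated by $B$ and the $\mathcal K_i$ with $i\in I$.*

*Proof.* By 4.1(a), each $h\in\mathcal H$ has the form $\Pi(v\circ(b))$ with $v\in\mathbf W(\mathcal K_I)$ and $b\in B$. If $h\in G$ then $\Pi(v)\in G$. Then $\Pi(v)\in\mathcal K_I\cap G\le B$, by 4.3 and 3.4(b). This proves (a).

Let $h=\Pi(w)$ with $w$ as in 5.2. As $T_{I'}\le S_h$, 4.1(c) gives $(h)\sim_{S_h}v\circ(f)$ with $v\in\mathbf W(\mathcal K_I)$ and $f\in G$. Since $S_w\le S_h\le S_v$, the word $v^{-1}\circ w$ lies in $\mathbf D$, and its product is $f$. So $f\in\mathcal H\cap G=B$, and (b) holds.

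By (b), every word in $\mathbf D\cap\mathbf W(\mathcal H)$ can be expanded to a word in $\mathbf D\cap\mathbf W(\mathcal K_I\cup B)$ with the same product. So $\mathcal H$ is a partial subgroup, and (c) follows from 3.4(b). ∎

**Lemma 5.4.** *Let $B$ be admissible, and set $B_1=B(\mathcal K\cap G)$ and $\mathcal M=\mathcal H(B_1)$. Then $\mathcal E\subseteq\mathcal M$, $\mathcal H(B)\trianglelefteq\mathcal M$, and $\mathcal M$ is subnormal in $\mathcal L$.*

*Proof.* The group $B_1$ is admissible with $I(B_1)=\{1,\dots,n\}$, and $\mathcal E\subseteq\mathcal M$ by 4.1(c). By 1.1(g), $\mathcal L/\mathcal E$ is a group, isomorphic to $G/(\mathcal K\cap G)$. By 1.1(f), $\mathcal M$ is the preimage of the subnormal subgroup $B_1/(\mathcal K\cap G)$. So $\mathcal M$ is subnormal in $\mathcal L$.

Set $I=I(B)$ and $\mathcal H=\mathcal H(B)$. By 3.4(b), $B_1$ is the product of $B$ with the group $\mathcal K_{I'}\cap G$, which centralizes $B$. So $B\trianglelefteq B_1$, and $B_1$ leaves $I$ invariant.

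Let $h\in\mathcal H$ and $m\in\mathcal M$ with $(m^{-1},h,m)\in\mathbf D$. We must show that $h^m\in\mathcal H$. By 5.3(b), applied to $\mathcal M$, we may replace $m$ by a word in $\mathcal K\cup B_1$ and conjugate by one entry at a time. So we may assume that $m\in\mathcal K\cup B_1$. Set $R=S_{(m^{-1},h,m)}$. By 5.3(b),
$$(m^{-1},h,m)\sim_R(m^{-1})\circ v\circ(b,m),\qquad v\in\mathbf W(\mathcal K_I),\ b\in B .$$

Suppose that $m\in B_1$. Moving $m^{-1}$ to the right by 1.1(e) gives $v^m\circ(b^m)$, where $v^m$ is obtained by conjugating each entry of $v$. This is a word in $\mathcal K_I\cup B$, so $h^m\in\mathcal H$.

Suppose that $m\in\mathcal K$, and set $\tilde m=m^{b^{-1}}$. By 1.1(e),
$$(m^{-1},h,m)\sim_Ru\circ(b),\qquad\text{where } u=(m^{-1})\circ v\circ(\tilde m).$$
Let $J$ be the largest $R$-invariant subset of $I$, and write $u\sim_Ru_J\circ u_{J'}$ by 4.1(b). It suffices to show that $\Pi(u_{J'})\in\mathcal K_I$.

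Write $m=yy'$ with $y\in\mathcal K_I$ and $y'\in\mathcal K_{I'}$. Then $\tilde m=y^{b^{-1}}y'$, since $b$ centralizes $\mathcal K_{I'}$. Let $i\in I'$. By 3.2(a), $m$ and $\tilde m$ induce the same partial map on $T_i$, while the entries of $v$ centralize $T_i$. Using 3.2(a) again,
$$S_{u_{J'}}\cap T_i=S_u\cap T_i=S_{m^{-1}}\cap T_i\in\Delta_i .$$
The group $S_{u_{J'}}$ contains an $\mathcal E$-conjugate of $R$, and every $R$-orbit on $J'$ meets $I'$. Hence $S_{u_{J'}}\cap T_i\in\Delta_i$ for all $i\in J'$. For $i\in J$ we have $T_i\le S_{u_{J'}}$. Thus $u_{J'}\in\mathbf D(\mathcal K)$.

We may therefore compute the image of $\Pi(u_{J'})$ in $\mathcal K/\mathcal K_I$ entry by entry. As $\mathcal K_J\subseteq\mathcal K_I$, the entries of $u_{J'}$ have the same images as those of $u$. These are $\bar y'^{-1},1,\dots,1,\bar y'$. So $\Pi(u_{J'})\in\mathcal K_I$, as required. ∎

**Proposition 5.5.** *Let $\mathcal H$ be a partial subnormal subgroup of $\mathcal L$. Then $B=\mathcal H\cap G$ is admissible, and $\mathcal H=\mathcal H(B)$.*

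*Proof.* By induction on the defect, we may assume that $\mathcal H\trianglelefteq\mathcal M=\mathcal H(B_1)$ for some admissible $B_1$. Then $B\trianglelefteq B_1$. Set $I_1=I(B_1)$ and $I=\{i\mid\mathcal K_i\subseteq\mathcal H\}$, so that $I\subseteq I_1$. For $i\in I_1\setminus I$ we have $\mathcal K_i\subseteq\mathcal M$, and so $\mathcal H\cap\mathcal K_i\le Z_i$ by 3.4(c).

(1) *$B$ is admissible with $I(B)=I$. Hence $\mathcal H(B)\subseteq\mathcal H$.*

We must show that each $b\in B$ centralizes $\mathcal K_i$ for $i\notin I$, and we may assume that $i\in I_1$. Then $[T_i,b]\le B$. If $b$ moves $i$, then $[t^{-1},t']=[[t,b],t']\in B\cap T_i\le Z_i$ for all $t,t'\in T_i$, contrary to 3.4(c). So $b$ fixes $i$, and $[T_i,b]\le Z_i$. In particular, $b$ normalizes every member of $\Delta_i$.

For $k\in\mathcal K_i$, the word $(k^{-1},b^{-1},k,b)$ therefore lies in $\mathbf D(\mathcal L_0)$. Its product $k^{-1}k^b=(b^{-1})^kb$ lies in $\mathcal K_i\cap\mathcal H\le Z_i$. Thus $k\mapsto k^{-1}k^b$ is a homomorphism $\mathcal K_i\to Z_i$. Its kernel contains $[T_i,T_i]$, and so equals $\mathcal K_i$ by 3.4(c). This proves (1).

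(2) *$\mathcal H\cap\mathcal K\subseteq\mathcal H(B)$.*

Let $x\in\mathcal H\cap\mathcal K$. Then $T_{I_1'}\le S_x$, since $x\in\mathcal M$. Let $i\in I_1\setminus I$, and let $t\in T_i$ normalize $S_x\cap T_i$. Then $t$ normalizes the member $O\prod_j(S_x\cap T_j)$ of $\Delta_0$, so $(t^{-1},x^{-1},t,x)\in\mathbf D$. The product $t^{-1}t^x=(x^{-1})^tx$ lies in $\mathcal K_i\cap\mathcal H\le Z_i$, and so $t\in S_x$. Hence $T_i\le S_x$.

Thus $T_{I'}\le S_x$. By 4.1(c), $x=\Pi(v\circ(f))$ with $v\in\mathbf W(\mathcal K_I)$ and $f\in G$. Here $f\in\mathcal H\cap G=B$, which proves (2).

Now suppose that $\mathcal H\ne\mathcal H(B)$. Choose $h\in\mathcal H\setminus\mathcal H(B)$ so that $P=S_h$ is as large as possible, and set $P'=P^h=S_{h^{-1}}$. Then $T_{I_1'}O\le P\cap P'$. Also $T\nleq P$, since $h\notin B$.

Let $W$ be the largest normal subgroup of $S$ contained in $T\cap P\cap P'$, and choose $z\in T\setminus W$ with $[z,S]\le W$. Then $z$ normalizes $P$ and $P'$, and $z\notin P\cap P'$. Replacing $h$ by $h^{-1}$ if necessary, we may assume that $z\notin P$. Multiplying $z$ by an element of $T_{I_1'}$, we may assume further that $z\in T_{I_1}\le\mathcal M$. We retain the properties that $z$ normalizes $P$ and $P'$ and that $z\notin P$. Set
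$$c=z^{-1}z^h=(h^{-1})^zh .$$
Then $c\in\mathcal H\cap N_{\mathcal E}(P')$.

(3) *$c\in\mathcal H(B)$.*

If $P'\in\Delta_0$ then $c\in\mathcal K$, and (2) applies. So assume that $P'\notin\Delta_0$. By 4.2 there exists $x\in\mathcal E$ with $P'\le S_x$ and $N_T(P'^x)\in Syl_p(N_{\mathcal E}(P'^x))$. By 4.1(c), $(x)\sim_{P'}v\circ(f)$ with $v\in\mathbf W(\mathcal K_{I_1})$ and $f\in G$. As $f$ normalizes $T$, we may replace $x$ by $\Pi(v)$, and so assume that $x\in\mathcal M\cap\mathcal E$.

Then $c^x\in\mathcal H$, and $c^x$ normalizes $P'^xO_p(N_{\mathcal E}(P'^x))$. By 3.5 this is a subgroup of $S$ of order greater than $|P|$. So $c^x\in\mathcal H(B)$ by the choice of $h$. By 5.4, $\mathcal H(B)$ is invariant under conjugation by elements of $\mathcal E$, and (3) follows.

By (3) we have $T_{I'}\le S_c$. Let $J$ be the largest $P'$-invariant subset of $I$, and set $P''=P'T_{J'}$. Then $P''\le S_c$, and both $c$ and $z$ normalize $P''$. So $z^h=zc$ is a $p$-element of $N_{\mathcal E}(P'')$.

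By 4.2 there exists $x\in\mathcal E$ with $P''\le S_x$ and $(z^h)^x\in T$. By 4.1(c), $(x)\sim_{P''}v\circ(f)$ with $v\in\mathbf W(\mathcal K_I)$ and $f\in G$. Set $y=\Pi(v)$. Then $y\in\mathcal H(B)$, $P'\le S_y$, and $(z^h)^y\in T^{f^{-1}}=T$.

Thus $hy$ is defined and lies in $\mathcal H$, and $P\langle z\rangle\le S_{hy}$ by 1.1(a). The choice of $h$ now gives $hy\in\mathcal H(B)$. But then $h=(hy)y^{-1}\in\mathcal H(B)$, a contradiction. ∎

*Proof of 5.1.* By 5.3, 5.4 and 5.5, the map $\mathcal H\mapsto\mathcal H\cap G$ is a bijection from the partial subnormal subgroups of $\mathcal L$ to the admissible subgroups of $G$. Its inverse is $B\mapsto\mathcal H(B)$.

(a) Set $B_j=\mathcal H_j\cap G$ and $B=\langle B_1,B_2\rangle$. Then $B$ is subnormal in $G$ by Wielandt's theorem. If $i\notin I(B_1)\cup I(B_2)$, then $B$ centralizes $\mathcal K_i$. So $B$ is admissible, with $I(B)=I(B_1)\cup I(B_2)$. By 5.3(c) we have $\langle\mathcal H_1,\mathcal H_2\rangle=\mathcal H(B)$, which is subnormal in $\mathcal L$.

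By 5.3(a), $S\cap\mathcal H(B)=S\cap B$. Meierfrankenfeld's lemma [He6, Lemma 2.1] states that $S\cap\langle B_1,B_2\rangle=\langle S\cap B_1,S\cap B_2\rangle$ for subnormal subgroups $B_1,B_2$ of a finite group with Sylow $p$-subgroup $S$. This completes the proof of (a).

(b) By 5.3(b), the fusion system of $\mathcal H(B)$ on $S\cap B$ is generated by the conjugation maps induced by the elements of $\mathcal K_{I(B)}\cup B$. So it does not depend on $\Delta$. As $\mathcal L^\delta$ satisfies $(*)$, point (b) follows from 3.1(e).

(c) If $\mathcal H^s$ is a partial subnormal subgroup of $\mathcal L^s$, then $\mathcal H^s\cap\mathcal L$ is subnormal in $\mathcal L$, and the two have the same intersection with $G$. Now apply the bijection above to both $\mathcal L^s$ and $\mathcal L$. ∎

**Remark 5.6.** By 2.4 and 2.5, the conclusion of 5.1(a) fails for general localities, even when the normalizers of all objects have characteristic $p$. What remains open is the case of a linking locality which does not satisfy $(*)$. The centric linking locality can be of this kind, since a member of $\Delta_0$ need not be $\mathcal F$-centric. In that case $\mathcal L$ may contain only part of $\mathcal K_i$, and 3.4(c), on which the proof of 5.5 depends, no longer applies.

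## References

[AKO] M. Aschbacher, R. Kessar and B. Oliver, *Fusion systems in algebra and topology*, London Math. Soc. Lecture Note Ser. 391, Cambridge, 2011.

[Ch1] A. Chermak, *Fusion systems and localities*, Acta Math. 211 (2013), 47–139.

[Ch2] A. Chermak, *Finite localities I*, arXiv:1505.07786. Numbering refers to the version of November 2021.

[Ch3] A. Chermak, *Finite localities II*, arXiv:1505.08110.

[Ch4] A. Chermak, *Finite localities III*, arXiv:1610.06161.

[ChHe] A. Chermak and E. Henke, *Fusion systems and localities – a dictionary*, arXiv:1706.05343.

[He1] E. Henke, *Products of partial normal subgroups*, arXiv:1506.01459.

[He2] E. Henke, *Subcentric linking systems*, arXiv:1506.01458.

[He3] E. Henke, *Extensions of homomorphisms between localities*, arXiv:2006.12626.

[He4] E. Henke, *Commuting partial normal subgroups and regular localities*, arXiv:2103.00955.

[He5] E. Henke, *Some products in fusion systems and localities*, arXiv:2107.00301.

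[He6] E. Henke, *On Wielandt's Join Theorem for fusion systems and localities*, arXiv:2204.12849.

[Mo] R. Molinier, *Alperin's fusion theorem for localities*, arXiv:1603.02599.

[Wi] H. Wielandt, *Eine Verallgemeinerung der invarianten Untergruppen*, Math. Z. 45 (1939), 209–244.
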